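# Two-Loop Renormalization of $K^+K^-\to\pi^0\pi^+\pi^-$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the anomalous five-meson amplitudes of three-flavor chiral perturbation theory, among them $K^+K^-\to\pi^0\pi^+\pi^-$, to two loops. This is $O(p^8)$, one order beyond existing results. For physical $\pi$, $K$ and $\eta$ masses we express all nonpolynomial terms through convergent integrals over one-loop quantities. The remainder is a subtraction polynomial of second degree. In the chiral limit we obtain the whole amplitude, with its divergent and finite parts, in closed form. Exactly three new counter terms enter in this limit. We derive their renormalization group equations and estimate their size by vector meson dominance.

## I. Introduction

The chiral anomaly fixes the leading interactions of odd intrinsic parity through the Wess–Zumino–Witten (WZW) term [1]. The one-loop divergences of this sector [2] and its counter terms at $O(p^6)$ [3] and $O(p^8)$ [4] are known. For processes with photons the calculations have gone beyond one loop. There are two-loop results for $\gamma\pi\to\pi\pi$ [5] and $\pi^0\to\gamma\gamma$ [6], and leading logarithms to higher orders [7].

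The purely mesonic vertex is less well studied. Shih and Lin [8] calculated $K^+K^-\to\pi^0\pi^+\pi^-$ to one loop. Guo, Kubis and Wirzba [9] did the same for $\eta,\eta'\to4\pi$ and estimated a rescattering contribution to the $4\pi^0$ modes. Kampf [10] classified the massless single-trace tree amplitudes through $O(p^8)$. Recently Romero-López and Sharpe [11] derived the formalism for extracting $K\bar K\to3\pi$ and $\pi K\to\pi\pi K$ from lattice QCD, with chiral predictions at tree level. To our knowledge no five-meson amplitude has been calculated to two loops.

In this work we carry out that calculation. It is tractable because the $\epsilon$ tensor leaves only $P$-wave rescattering, so that no two-loop integral depends on more than two invariants. Our result for physical masses is Eq. (10). As in the two-loop representations of $\pi\pi$ scattering [12] and $\gamma\pi\to\pi\pi$ [5], whose idea we follow, it contains a subtraction polynomial whose quark mass dependence we do not calculate. The chiral limit, Eq. (20), is complete.

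In Sec. II we calculate the loops. In Sec. III we classify the counter terms, renormalize the amplitude and estimate the new constants. Sec. IV contains checks and consequences. The integrals and flavor sums are collected in the Appendix.

## II. Loop Amplitude

We assume isospin symmetry, take all momenta incoming, and work in $n=4-2\varepsilon$ dimensions. Let $s_{ij}=(p_i+p_j)^2$ and let $F$ be the decay constant in the chiral limit. Up to a phase, every five-meson amplitude has the form

$$
M=\frac{3}{4\pi^2F^5}\,[p_1p_2p_3p_4]\,A,\qquad [p_1p_2p_3p_4]=\epsilon_{\mu\nu\rho\sigma}p_1^\mu p_2^\nu p_3^\rho p_4^\sigma . \tag{1}
$$

Here $A$ is a tensor in the five octet indices. The $\epsilon$ tensor occurs once in each graph, and only its antisymmetry is used.

The WZW vertex is $A=\omega$, on and off shell, where $\omega$ is proportional to the totally antisymmetrized trace of five generators. We normalize $\omega=1$ for

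$$(1,2,3,4,5)=(\pi^0,\pi^+,\pi^-,K^+,K^-).$$

Define $K^{ab,cd}=f^{abe}f^{cde}$. We write $K_{ij}$ for this matrix acting on the indices of legs $i$ and $j$; it obeys $K_{ij}^2=3K_{ij}$. In the exponential parametrization the $O(p^2)$ four-meson vertex is

$$
T^{(2)}=\frac{t-u}{2F^2}\,K^{12,34}+\frac{2s-t-u}{6F^2}\,S^{12,34}+\text{const},\qquad S^{12,34}=K^{13,24}+K^{14,23}, \tag{2}
$$

with $s=s_{12}$, $t=s_{13}$ and $u=s_{14}$. The constant is the quark mass term. Only the first term depends on the scattering angle.

Let legs 1 and 2 scatter into mesons $\alpha,\beta$ with momenta $q$ and $P-q$, where $P=p_1+p_2$. We abbreviate

$$
\int_q=\frac{i}{F^2}\int\frac{d^nq}{(2\pi)^n}\frac1{(q^2-m_\alpha^2)((P-q)^2-m_\beta^2)},\qquad 
\mathcal I[g]=\int_q\frac{q_\perp^2}{n-2}\,g\big((q+k)^2\big). \tag{3}
$$

Here $k$ is an external momentum and $q_\perp$ is orthogonal to $P$ and $k$. Besides masses, $\mathcal I[g]$ depends only on $s=P^2$ and $s'=(P+k)^2$. Joining a four-meson amplitude $T$ to a five-meson amplitude $M$ gives $-\frac12F^2\sum_{\alpha\beta}\int_qTM$. All such loops follow from two identities:

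$$
\int_q(v\cdot q)\,[qPp_3p_4]\,g\big((q+k)^2\big)=[vPp_3p_4]\,\mathcal I[g]\qquad(k=p_3,p_4,p_5), \tag{4}
$$

$$
\int_q[qPp_3p_4]\,g\big((q-p_1)^2\big)=-2\,[p_1Pp_3p_4]\,\mathcal I[g']\qquad(k=-p_1). \tag{5}
$$

Eq. (4) holds because only the $g^{\mu\nu}$ term of the tensor integral survives the contraction with $\epsilon$. Without the factor $v\cdot q$ the integral vanishes.

For Eq. (5), take $g(t)=e^{zt}$ and introduce Schwinger parameters. If $a$ is the coefficient of $q^2$ in the exponent, the Gaussian has mean $zp_1/a$ modulo $P$ and variance $-g^{\mu\nu}/2a$. This proves Eq. (5) for exponentials. The general case follows by superposition and differentiation in $z$.

At one loop we need

$$
\hat j_{\alpha\beta}(s)=\mathcal I[1]=j_{\alpha\beta}(s)+\lambda\,\frac{s-3m_\alpha^2-3m_\beta^2}{192\pi^2F^2},\qquad 
j_{\alpha\beta}=\frac1{32\pi^2F^2}\int_0^1dz\,\Delta\ln\frac{\Delta}{\mu^2}, \tag{6}
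$$

where $\Delta=(1-z)m_\alpha^2+zm_\beta^2-z(1-z)s$ and $\lambda=1/\varepsilon-\gamma_E+\ln4\pi+1$. Let $J_{ij}$ be the matrix $K^{ab,\alpha\beta}j_{\alpha\beta}(s_{ij})$ acting on legs $i,j$, and let $\hat J_{ij}$ be the same with $\hat j$. Eq. (4) gives

$$
A^{(6)}=\sum_{ij}J_{ij}\,\omega+Q,\qquad Q=w+c\sum_{ij}x_{ij}K_{ij}\,\omega,\qquad x_{ij}=\frac{s_{ij}}{192\pi^2F^2}. \tag{7}
$$

The sums run over the ten pairs of legs. The form of the polynomial $Q$ is derived in Sec. III. The constant tensor $w$ collects the tadpoles, wave function factors and quark mass counter terms of $O(p^6)$, and it vanishes in the chiral limit.

For our process the weights $K_{ij}\omega$ are 3 for the pair 45; 2 for 12, 13, 23, 25 and 34; 1 for 14 and 15; and 0 for 24 and 35. They agree with Ref. [8].

We now turn to $O(p^8)$, where each graph has exactly one vertex of odd intrinsic parity. Subgraphs with three legs vanish, since they have too few momenta to saturate $\epsilon$. Apart from self-energy corrections of the external legs, the graphs are therefore one-particle irreducible. The vertices of a two-loop graph have $(9)$, $(7,4)$, $(5,6)$ or $(5,4,4)$ legs. Together with the tree and one-loop graphs containing higher-order vertices, the graphs fall into three classes.

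(a) *Tree graphs and tadpoles on a single vertex.* These are polynomials.

(b) *Sunset graphs, in which two vertices are joined by three lines.* In the $(7,4)$ sunset only one on-shell momentum flows through the lines, so it is a polynomial. The $(5,6)$ sunset vanishes. Indeed, its WZW vertex is $[p_1p_2q_1q_2]$, its denominators depend only on $p_1+p_2$, and the six-meson vertex supplies at most one further vector to contract with a loop momentum.

(c) *Graphs in which cutting two lines separates a pair of legs from the other three.* This class contains all remaining nonzero graphs.

To sum class (c), we join the amputated four- and five-point functions by full propagators, keeping one factor at next-to-leading order. At this order the self-energy is linear in $q^2$, so the propagator is $Z/(q^2-m^2)$ with the physical mass. The factors $Z$ renormalize the two subamplitudes.

The one-loop subamplitudes may be put on shell. The difference contains an inverse propagator, which cancels one line of the loop. If it multiplies a polynomial, the result is a tadpole. If it multiplies a crossed-channel bubble of the four-point function, the result is a sunset with one on-shell momentum. Both are polynomials. It cannot contribute through any other bubble. By Eq. (4) the bubbles of the five-point function equal $\hat J\omega$ off shell as well. In the direct-channel bubble of the four-point function, the only angle-dependent term is $(t-u)K\hat jK/2F^2$, again on and off shell.

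This procedure counts each graph once for each cut. Only the chains of two bubbles have two cuts, so we subtract them once. Eqs. (4) and (5) then give

$$
A^{(8)}=\sum_{ij}\Big\{K_{ij}\,\mathcal I[A^{(6)}]+F^2\,\mathcal I[\partial_tT^{(4)}]\,\omega-\hat J_{ij}^2\,\omega\Big\}-\sum_{(ij|kl)}\hat J_{ij}\hat J_{kl}\,\omega+\text{polynomial}. \tag{8}
$$

The last sum runs over the 15 unordered choices of two disjoint pairs. The one-loop amplitudes $A^{(6)}$ and $T^{(4)}$ are taken in $n$ dimensions, and $\partial_t$ is taken at fixed $s$. The functional $\mathcal I$ acts term by term, since each term depends on $q$ through at most one invariant. Terms containing $P-q$ equal those containing $q$ by Bose symmetry.

For massless mesons all discarded loop integrals are scaleless. The polynomial in Eq. (8) is then just the $O(p^8)$ counter term.

The one-loop scattering amplitude has the form

$$
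T^{(4)}_{ab,\alpha\beta}=\frac{t-u}{2F^2}\,(KjK)^{ab,\alpha\beta}+W_{ab,\alpha\beta}(s,t)+W_{ab,\beta\alpha}(s,u)+\text{function of }s . \tag{9}
$$

Here $W$ consists of the $t$-channel bubble and a polynomial. It can be read off for all channels from Ref. [13], after the tree term there is expressed through $F$.

We insert Eqs. (7) and (9) into Eq. (8). The chains combine as $\hat JJ'+J\hat J'-\hat J\hat J'=JJ'-(\hat J-J)(\hat J'-J')$, and the last product is a polynomial. The Appendix shows that each remaining $\mathcal I$ is a convergent integral plus a polynomial. Hence all divergences are local, and the amplitude through $O(p^8)$ is

$$
\boxed{\begin{aligned}
A={}&\omega+\sum_{ij}J_{ij}\,\omega+Q+\sum_{ij}J_{ij}^2\,\omega+\sum_{(ij|kl)}J_{ij}J_{kl}\,\omega+2\sum_{ij}\sum_{k\ne i,j}K_{ij}\,\mathcal I[J_{ik}]\,\omega\\
&+\sum_{ij}\Big\{K_{ij}\,\mathcal I[Q]+2F^2\,\mathcal I[\partial_tW]\,\omega\Big\}+R .
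\end{aligned}} \tag{10}
$$

In this equation $\mathcal I$ stands for the finite integral (A2). By power counting, $R$ is a polynomial of degree at most two in the $s_{ij}$.

The last two sums in the first line contain no constant other than $F$ and the masses. They involve the two-variable functions $j(s)j(s')$ and

$$G^{\gamma\delta}_{\alpha\beta}(s,s')=\mathcal I[j_{\gamma\delta}].$$

In $G$, the loop meson $\alpha$ scatters on leg $k$ into $\gamma\delta$, and $s'$ is the invariant of the two legs other than $i,j,k$. Tables I and II give these sums explicitly for our process.

In the chiral limit every integral can be done. We first need two flavor identities. Let $\mathbf T_i$ be the adjoint generators acting on leg $i$. The Jacobi identity gives $K_{ij}=-2\,\mathbf T_i\cdot\mathbf T_j$ on tensors antisymmetric in $i,j$. Also $\sum_i\mathbf T_i\,\omega=0$, and $(\mathbf T_1+\mathbf T_2)^2=3$ on $K_{12}\omega$. Applying

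$$(\mathbf T_1+\mathbf T_2+\mathbf T_3)^2=(\mathbf T_4+\mathbf T_5)^2,\qquad(\mathbf T_3+\mathbf T_4+\mathbf T_5)^2=(\mathbf T_1+\mathbf T_2)^2$$

to $K_{12}\omega$, we find

$$
K_{12}(K_{13}+K_{23})\,\omega=K_{12}K_{45}\,\omega,\qquad K_{12}(K_{34}+K_{35}+K_{45})\,\omega=6K_{12}\,\omega . \tag{11}
$$

We absorb the factor common to all loops into $x=s/192\pi^2F^2$, so that

$$\hat j(s)=\frac{x}{\varepsilon}\,e^{-\varepsilon\ell},\qquad \ell=\ln\frac{-s-i0}{\mu^2}-\frac53 .$$

This factor differs from the standard one [14] by $1+O(\varepsilon^2)$, which does not affect renormalized quantities. The bare $O(p^6)$ constant is then $c-1/\varepsilon$.

Next we need $W$. By Eq. (2), the massless $s$-channel bubble is

$$\frac{\hat j(s)}{2F^2}\big[(n-1)\,s\,S^2+3(t-u)K\big].$$

We cross legs 2 and 3 and keep the part antisymmetric in the flavors of 3 and 4, since only this part acts on $\omega$. Then $K\to K/2$. The matrix $S^2$ is twice the sum of two traces of four adjoint generators. After crossing, one of these is symmetric in 3 and 4, and the other is $(\mathbf T_1\cdot\mathbf T_2)^2=3K/4$. Thus $S^2\to3K/2$. Including the $O(p^4)$ vertices [14], the antisymmetric part of $W$ is

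$$
W=\frac{3K}{4F^2}\,\hat j(t)\,(nt+2s)+\frac{t^2}{F^4}\,(8L_1-4L_2+2L_3K). \tag{12}
$$

The constants $L_2-2L_1$ and $L_3$ are finite. We define

$$r_0=1536\pi^2(L_2-2L_1),\qquad r_1=-768\pi^2L_3 .$$

Let $G(s,s')=\mathcal I[\hat j]$ be the unrenormalized massless integral. By Eq. (A6), the first term of Eq. (12) contributes $3K(2-\frac52\varepsilon+\varepsilon^2)G(s,0)$ to $2F^2\mathcal I[\partial_tW]$. The second term contributes $x\hat j\,(r_0+r_1K)$.

For the insertion of the $O(p^6)$ vertex we use $\mathcal I[t]=\frac12(s'-s)\hat j$. By Eq. (11), the terms proportional to $x\hat j$ cancel, and $\frac32x'\hat j$ remains. The loops in Eq. (8) therefore sum to

$$
A^{(8)}_{\rm loop}=\sum_{ij}x_{ij}\,\hat j(s_{ij})(r_0+r_1K_{ij})\,\omega+{\sum}'\,\hat\Psi(s_{ij},s_{kl})\,K_{ij}K_{kl}\,\omega, \tag{13}
$$

$$
\hat\Psi(s,s')=\tfrac12\hat j(s)\hat j(s')+G(s,s')+\tfrac12\Big[\hat j(s)^2+\big(2-\tfrac52\varepsilon+\varepsilon^2\big)G(s,0)\Big]+\tfrac32\Big(c-\frac1\varepsilon\Big)x'\hat j(s). \tag{14}
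$$

The primed sum runs over the 30 ordered choices of disjoint pairs. Primed variables refer to $s'$.

The expansions needed are Eqs. (A5) and (A7). Only the part of $\hat\Psi$ symmetric in $s\leftrightarrow s'$ contributes to Eq. (13), so we may make this exchange in any term. The logarithms multiplying $1/\varepsilon$ are

$$-\tfrac12xx'(\ell+\ell')+\tfrac12x(x-x')\ell-\tfrac12x^2\ell+\tfrac32xx'\ell=\tfrac12xx'(\ell-\ell'),$$

which is antisymmetric and drops out. We are left with

$$
\hat\Psi=-\frac{3xx'}{4\varepsilon^2}+\frac1\varepsilon\left[\frac32\,c\,xx'+\frac{7x^2-5xx'}{48}\right]+\Psi+O(\varepsilon), \tag{15}
$$

where the finite part is

$$
\boxed{\begin{aligned}
\Psi(s,s')={}&\frac{xx'}4\,\ell\,(\ell+2\ell'-6c)-\frac{x(x-x')}2\,{\rm Li}_2\Big(1-\frac{x'}x\Big)+\frac{x(5x'-7x)}{24}\,\ell\\
&-\frac{35}{192}\,x(3x+x')-\frac{\pi^2}{12}\,x^2 .
\end{aligned}} \tag{16}
$$

When $s$ and $s'$ have opposite signs, the dilogarithm means $\pi^2/6-{\rm Li}_2(x'/x)-(\ell'-\ell)\ln(1-x'/x)$.

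## III. Counter Terms

The mass-independent counter terms can be counted directly in the amplitude. At $O(p^6)$ they have the form $\sum s_{ij}X_{ij}$, where $X_{12}$ is an invariant tensor antisymmetric in $12$ and in $345$. Since

$$\Lambda^2\mathbf 8=\mathbf 8+\mathbf{10}+\overline{\mathbf{10}},\qquad\Lambda^3\mathbf 8=\mathbf 1+\mathbf 8+\mathbf{10}+\overline{\mathbf{10}}+\mathbf{27},$$

there are three such tensors. Charge conjugation leaves two, $\omega$ and $K_{12}\omega$. The first gives a constant, because $\sum s_{ij}$ is fixed by the masses. This proves the form of $Q$ in Eq. (7). Comparison with Eq. (7) of Ref. [9] gives $c=-2048\pi^4F^2C_{12}^{Wr}$.

At $O(p^8)$ we consider the chiral limit, where $s_{12}=s_{34}+s_{35}+s_{45}$. Multiplying this relation by $s_{12}$ expresses $s_{12}^2$ through products of invariants of disjoint pairs. Squaring $s_{23}=s_{45}-s_{12}-s_{13}$ then does the same for $s_{12}s_{13}$. The 15 products $s_{ij}s_{kl}$ of disjoint pairs therefore span the 15-dimensional space of quadratic forms in the five independent invariants, and so they form a basis.

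The coefficient of $s_{12}s_{45}$ is an invariant tensor, antisymmetric within each pair and symmetric under exchange of the pairs. It corresponds to an octet in the symmetric square of $\mathbf 8+\mathbf{10}+\overline{\mathbf{10}}$. There are four octets, one each in $\mathbf 8\cdot\mathbf 8$, $\mathbf 8\cdot\mathbf{10}$, $\mathbf 8\cdot\overline{\mathbf{10}}$ and $\mathbf{10}\cdot\overline{\mathbf{10}}$. Charge conjugation exchanges the second and third, so at most three combinations are allowed.

The tensors $\omega$, $(K_{12}+K_{45})\omega$ and $K_{12}K_{45}\omega$ are allowed. They are independent, as the components $(24|35)$, $(13|24)$ and $(12|45)$ of our process show. Each comes from a chirally invariant operator, because $s_{12}s_{45}[p_1p_2p_3p_4]$ carries a derivative on every leg. The general counter term is thus

$$
A^{(8)}_{\rm ct}=\sum_{ij}x_{ij}^2(\hat b_0+\hat b_1K_{ij})\,\omega+\hat b_2\sum_{(ij|kl)}x_{ij}x_{kl}K_{ij}K_{kl}\,\omega . \tag{17}
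$$

Ref. [10] also finds three terms in the single-trace theory.

By Eqs. (11), (13) and (15), all poles are removed by

$$
\hat b_0=b_0-\frac{r_0}\varepsilon,\qquad \hat b_1=b_1-\frac{r_1+7/8}\varepsilon,\qquad \hat b_2=b_2+\frac3{2\varepsilon^2}+\frac{5/24-3c}\varepsilon . \tag{18}
$$

The bare terms do not depend on $\mu$, while each $x$ carries a factor $\mu^{-2\varepsilon}$. It follows that

$$
\frac{dc}{d\ln\mu^2}=-1,\qquad\frac{db_0}{d\ln\mu^2}=-r_0,\qquad\frac{db_1}{d\ln\mu^2}=-r_1-\frac74,\qquad\frac{db_2}{d\ln\mu^2}=-3c+\frac5{12}. \tag{19}
$$

The renormalized amplitude in the chiral limit is

$$
\boxed{\begin{aligned}
A={}&\omega+\sum_{ij}x_{ij}(c-\ell_{ij})K_{ij}\,\omega+\sum_{ij}x_{ij}^2\big[b_0-r_0\ell_{ij}+(b_1-r_1\ell_{ij})K_{ij}\big]\omega\\
&+\sum_{(ij|kl)}\big[\Psi(s_{ij},s_{kl})+\Psi(s_{kl},s_{ij})+b_2\,x_{ij}x_{kl}\big]K_{ij}K_{kl}\,\omega .
\end{aligned}} \tag{20}
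$$

For our process the weights $K_{ij}K_{kl}\omega$ are listed in Table I. Differentiating Eq. (20) and using Eq. (19) confirms that it is independent of $\mu$.

The finite constants are not fixed by symmetry, and we estimate them in a model. We use hidden local symmetry with complete vector meson dominance [8,9] and a common vector mass $M_V$. The amplitude then proceeds through two vector mesons, each coupled to a pair of legs:

$$
A_{\rm VMD}=\omega+\frac1{24}\sum_{(ij|kl)}\left[\frac{M_V^4}{(M_V^2-s_{ij})(M_V^2-s_{kl})}-1\right]K_{ij}K_{kl}\,\omega . \tag{21}
$$

The factor $1/24$ makes the linear term equal to the counter term amplitude of Ref. [8]. Expanding to second order, with $F=92$ MeV and $M_V=775$ MeV, gives

$$
c=\frac{48\pi^2F^2}{M_V^2}\approx6.7,\qquad b_0=0,\qquad b_1=4c^2\approx180,\qquad b_2=\tfrac23c^2\approx30 . \tag{22}
$$

For $L_3\approx-3\times10^{-3}$, one unit of $\ln\mu^2$ changes $b_1$ by about 25 and $b_2$ by about 20. In this model the counter term dominance noted in Ref. [8] therefore persists for $b_1$. For $b_2$ the loop and the counter term are comparable.

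## IV. Discussion and Conclusion

The result passes three analytic checks.

The first is the cancellation of the $\ell/\varepsilon$ terms in Eq. (14). It ties together the two different vertex graphs, the bubble chains and the flavor identities (11).

The second is two-particle unitarity. Removing the subdivergence from $G$ gives $G-(x'-x)\hat j(s)/2\varepsilon$, whose finite part is

$$
-\frac18\Big\{x(x-x')\Big[2\ell^2+4\,{\rm Li}_2\Big(1-\frac{x'}x\Big)-\frac73\ell+\frac{89}{24}\Big]+x'(2x-x')\Big(\frac{31}{12}-2\ell'\Big)\Big\}.
$$

For $s>0>s'$ its imaginary part must equal ${\rm Im}\,j(s)$ times the $P$-wave average $6\int_0^1dz\,z(1-z)\,j\big(z(s'-s)\big)$. Both expressions give

$$\pi x(x-x')\left[\frac12\ln\frac{s-s'}{\mu^2}-\frac98\right].$$

The third concerns the square bracket in Eq. (14). With the flavor factor $3$ replaced by $2$, it is the sum of the rescattering graphs of the two-flavor vector form factor. After subtraction of its subdivergence it gives the leading logarithm $\frac1{72}(s\ell/16\pi^2F^2)^2$, which is the known value [15].

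The two-loop amplitude has features that are absent at one loop, where $A$ is a sum of functions of one variable. Disjoint pairs are now correlated. When all invariants are of the same order, with common logarithm $\ell$, the leading two-loop correction in the chiral limit is free of unknown constants:

$$
A^{(8)}\simeq\frac32\,\ell^2\sum_{(ij|kl)}x_{ij}x_{kl}K_{ij}K_{kl}\,\omega . \tag{23}
$$

There is also a consequence for $\pi^+K^+\to\pi^+\pi^0K^+$, which Ref. [11] proposes as a clean channel for the lattice. Its squared total energy is $s_{24}$, and $K_{24}$ vanishes on this state. In the chiral limit the only cut in $s_{24}$ through two loops is therefore the term $-r_0x_{24}^2\ell_{24}$, proportional to $L_2-2L_1$. For physical masses the entries $(13|24)$ and $(15|24)$ of Table II add a three-particle cut. It cancels for equal masses, so at this order it is entirely an effect of $SU(3)$ breaking.

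The physical $K^+K^-$ threshold lies above the $\omega(782)$ mass, and the series should not be trusted there. With Eq. (22), the term $3b_1x_{45}^2$ alone is about twice the tree amplitude. Our results are meant for small invariants, for chiral extrapolations, and as a constraint on dispersive treatments.

To summarize, we have extended the five-meson anomalous amplitudes from one loop to two. Eq. (10) gives all nonpolynomial terms for physical masses, and Eqs. (16)–(20) give the complete renormalized amplitude in the chiral limit. The quark mass dependence of the polynomial $R$, including its chiral logarithms, remains to be calculated.

## Appendix

We first reduce $\mathcal I[g]$ to a finite integral for arbitrary masses. As in Ref. [16], we write the inner bubble dispersively. Each function needed in Eq. (10) has the form

$$
g(t)=g(0)+tg'(0)+\int d\sigma\,\rho(\sigma)\left[\frac1{\sigma-t}-\frac1\sigma-\frac t{\sigma^2}\right], \tag{A1}
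$$

with $\rho={\rm Im}\,g/\pi=O(\sigma)$. For $g=j_{\gamma\delta}$, the density above threshold is

$$\rho=\frac{\big\{[\sigma-(m_\gamma+m_\delta)^2][\sigma-(m_\gamma-m_\delta)^2]\big\}^{3/2}}{192\pi^2F^2\sigma^2}.$$

Introduce

$$\tau=m_\alpha^2+k^2+z(s'-s-k^2),$$
$$\Delta_3=z_1m_\alpha^2+z_2m_\beta^2+z_3\sigma-z_1z_2s-z_1z_3k^2-z_2z_3s'-i0,$$

where $z_1+z_2+z_3=1$ and $z_i\ge0$. We use units with $\mu=1$. Up to polynomials, Feynman parametrization gives $32\pi^2F^2\,\mathcal I$ equal to $\int dz\,\Delta\ln\Delta$ for $g=1$, to $\int dz\,\tau\Delta\ln\Delta$ for $g=t$, and to $-\int d^2z\ln\Delta_3$ for $g=1/(\sigma-t)$. Hence, up to a polynomial of second degree,

$$
\begin{aligned}
32\pi^2F^2\,\mathcal I[g]={}&\int_0^1dz\,\big[g(0)+\tau g'(0)\big]\Delta\ln\Delta\\
&-\int d\sigma\,\rho(\sigma)\,(1-\mathcal T)\left[\int d^2z\,\ln\Delta_3+\int_0^1dz\Big(\frac1\sigma+\frac\tau{\sigma^2}\Big)\Delta\ln\Delta\right].
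\end{aligned}\tag{A2}
$$

The operator $\mathcal T$ takes the Taylor polynomial of second degree at $s=s'=0$. For $k=-p_1$, $s'$ is a squared mass and $\mathcal T$ acts on $s$ only. The Taylor polynomial exists because the mesons are stable, which gives $\Delta_3>(z_1m_\alpha+z_2m_\beta-z_3\sqrt\sigma)^2$ inside the simplex at the expansion point.

By the large-mass expansion [17], the last square bracket is a polynomial of second degree in $s,s'$ plus $O(\sigma^{-3}\ln\sigma)$. The $\sigma$ integral therefore converges, and the limit $n\to4$ may be taken inside it. One term of $\partial_tW$ has the form $s\,g(t)$ with $\rho=O(1)$. For this term one subtraction suffices, so the terms with $\tau$ are omitted and the factor $s$ is placed under $1-\mathcal T$.

For massless mesons,

$$
\mathcal I[(-t)^a]=\frac{\Gamma(\varepsilon-1-a)}{2F^2(4\pi)^{n/2}\,\Gamma(-a)}\int d^2z\;z_3^{-a-1}\big[-z_2(z_1s+z_3s')\big]^{1-\varepsilon+a}.
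$$

Substituting $z_1=v(1-z)$, $z_3=vz$ and $z_2=1-v$ factorizes the integral. With $y=1-s'/s$,

$$
\mathcal I[(-t)^a]=\frac{\hat j(s)\,(-s)^a\,\sin\pi\varepsilon\;\Gamma(4-2\varepsilon)}{\sin\pi(1-\varepsilon+a)\,\Gamma(4-2\varepsilon+a)\,\Gamma(1-a)}\;{}_2F_1(\varepsilon-1-a,-a;1-a;y). \tag{A3}
$$

The case $a=1-\varepsilon$ gives

$$
G(s,s')=-\frac{\hat j(s)^2\,\Gamma(4-2\varepsilon)}{2\cos\pi\varepsilon\;\Gamma(5-3\varepsilon)\,\Gamma(1+\varepsilon)}\;\varepsilon\,{}_2F_1(-2+2\varepsilon,-1+\varepsilon;\varepsilon;y). \tag{A4}
$$

The prefactor is $-\frac18\hat j^2\,(1+\frac{31}{12}\varepsilon+\frac{337}{48}\varepsilon^2+\dots)$. Through $O(\varepsilon^2)$, the hypergeometric series is

$$
\begin{aligned}
\varepsilon\,{}_2F_1&=\varepsilon+2(1-\varepsilon)^2y-\varepsilon(1-5\varepsilon)y^2-4\varepsilon^2\sum_{m\ge3}\frac{y^m}{m(m-1)^2(m-2)}\\
&=2y+\varepsilon(1-4y-y^2)+\varepsilon^2\big[4y\,{\rm Li}_2(y)-2(1-y^2)\ln(1-y)\big].
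\end{aligned}
$$

Therefore

$$
G=-\frac{\hat j^2}8\Big\{2y+\varepsilon\Big(1+\frac76y-y^2\Big)+\varepsilon^2\Big[4y\,{\rm Li}_2(y)+\frac{89}{24}y+(1-y^2)\Big(\frac{31}{12}+2\ell-2\ell'\Big)\Big]\Big\}+O(\varepsilon). \tag{A5}
$$

At $s'=0$, Gauss's formula applied to Eq. (A3) gives $s\,\mathcal I[\hat j/t]=-\frac{4-3\varepsilon}{2-2\varepsilon}\,G(s,0)$. Since $\hat j(t)\propto(-t)^{1-\varepsilon}$,

$$
\mathcal I\big[\partial_t\{\hat j(t)(nt+2s)\}\big]=\big[n(2-\varepsilon)-(4-3\varepsilon)\big]G(s,0)=(4-5\varepsilon+2\varepsilon^2)\,G(s,0). \tag{A6}
$$

Setting $y=1$ in Eq. (A5) then gives

$$
\hat j^2+\big(2-\tfrac52\varepsilon+\varepsilon^2\big)G(s,0)=\hat j^2\Big[\frac12+\frac\varepsilon3-\Big(\frac{13}{16}+\frac{\pi^2}6\Big)\varepsilon^2\Big]+O(\varepsilon). \tag{A7}
$$

For the flavor sums we represent the five legs by the matrices $a_1,\dots,a_5=e_{11}-e_{22},\,e_{12},\,e_{21},\,e_{13},\,e_{31}$. For traceless diagonal $H$ and distinct $i,j,k$, we have $\omega(H,e_{ij},e_{ji},e_{ik},e_{ki})=H_{ii}$.

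Let $\beta$ run over a basis of meson matrices, and let $\beta^*$ be the dual basis with respect to the trace. Then $K$ maps $a\otimes b$ to $\frac12\sum_\beta[[a,b],\beta^*]\otimes\beta$. Because $\Lambda^3\mathbf 8$ contains only one octet,

$$(K_{12}\omega)(a,b,u,v,v')={\rm tr}\big([a,b]\{u,v,v'\}\big),$$

where $\{u,v,v'\}$ is the signed sum of the six ordered products. The weight of the loop meson $\beta$ in the entry $(ij|lm)$ of Table II is thus

$$
-\,\frac{{\rm tr}\big([\alpha,a_k]\,\{\beta,a_l,a_m\}\big)}{\omega(a_i,a_j,a_k,a_l,a_m)},\qquad\alpha=[[a_i,a_j],\beta^*], \tag{A8}
$$

with a diagonal $\alpha$ split into its $\pi^0$ and $\eta$ parts.

The tensor $\omega$ is nonzero only for $\pi\pi\pi K\bar K$, $\eta\pi\pi K\bar K$ and $\eta K\bar KK\bar K$. The triple $(\beta,l,m)$ therefore fixes the inner pair $\gamma\delta$ as follows, and likewise for the conjugate triples.

| triple | $\pi\pi\pi$, $\eta\pi\pi$ | $\pi K\bar K$ | $\eta\pi K$ | $KK\bar K$ | $\pi\pi K$ |
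|---|---|---|---|---|---|
| inner pair | $K\bar K$ | $\pi\pi$ | $\pi K$ | $\eta K$ | $\pi K$ and $\eta K$, equally |

For example, in $(23|45)$ each of $\beta=\pi^\pm$ has weight $4$, and each of $\beta=K^0,\bar K^0$ has weight $-1$. Table I follows from the same rules applied to two disjoint pairs. For equal masses, each entry of Table II reduces to $K_{ij}K_{lm}\omega$ times $G$, as Eq. (11) requires.

## Tables

**Table I. Products of bubbles** for $(\pi^0,\pi^+,\pi^-,K^+,K^-)$. Unprimed functions are evaluated at $s_{ij}$ and primed ones at $s_{kl}$. Entries containing the pair 24 or 35 vanish.

| $(ij\vert kl)$ | $K_{ij}K_{kl}\,\omega$ | $J_{ij}J_{kl}\,\omega$ |
|---|---|---|
| $(12\vert45),(13\vert45),(23\vert45)$ | 6 | $6j_{\pi\pi}j'_{KK}$ |
| $(12\vert34),(13\vert25)$ | 6 | $2j_{\pi\pi}(j'_{\pi K}+j'_{\eta K})+2j_{KK}j'_{\eta K}$ |
| $(23\vert14),(23\vert15)$ | 3 | $j_{\pi\pi}(j'_{\pi K}+j'_{\eta K})+j_{KK}j'_{\eta K}$ |
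| $(14\vert25),(15\vert34),(25\vert34)$ | 3 | $j_{\pi K}j'_{\pi K}+j_{\pi K}j'_{\eta K}+j_{\eta K}j'_{\pi K}$ |

**Table II. Vertex graphs** for the same process. The arguments of $G$ are $(s_{ij},s_{lm})$, and $k$ is the remaining leg. We abbreviate $\bar G_{\alpha\beta}=\frac12(G^{\pi K}_{\alpha\beta}+G^{\eta K}_{\alpha\beta})$. Entries with $ij=24$ or $35$ vanish.

| $(ij\vert lm)$ | $2K_{ij}\,\mathcal I[J_{ik}]\,\omega$ |
|---|---|
| $(12\vert45),(13\vert45),(23\vert45)$ | $8G^{\pi\pi}_{\pi\pi}-2G^{\eta K}_{KK}$ |
| $(45\vert12),(45\vert13),(45\vert23)$ | $6\bar G_{KK}$ |
| $(12\vert34),(13\vert25)$ | $6\bar G_{\pi\pi}$ |
| $(12\vert35),(13\vert24)$ | $2\bar G_{\pi\pi}-2G^{\pi\pi}_{KK}$ |
| $(23\vert14),(23\vert15)$ | $4\bar G_{\pi\pi}-G^{\pi\pi}_{KK}$ |
| $(34\vert12),(25\vert13)$ | $3G^{KK}_{K\pi}+G^{KK}_{K\eta}-\bar G_{\pi K}+3\bar G_{\eta K}$ |
| $(14\vert23),(15\vert23)$ | $\frac12\big(3G^{KK}_{K\pi}+G^{KK}_{K\eta}-\bar G_{\pi K}+3\bar G_{\eta K}\big)$ |
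| $(14\vert25),(15\vert34)$ | $\bar G_{K\pi}+G^{\pi K}_{K\eta}+G^{\pi\pi}_{\pi K}$ |
| $(14\vert35),(15\vert24)$ | $G^{\pi\pi}_{\pi K}-\bar G_{K\pi}$ |
| $(34\vert25),(25\vert34),(34\vert15),(25\vert14)$ | $G^{\pi K}_{K\eta}+2G^{\pi\pi}_{\pi K}$ |
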